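\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cost}{\mathrm{cost}}
\newcommand{\best}{\mathrm{top}}

\title{\bf The Core up to a Group's Own Projects\\ in Participatory Budgeting with Additive Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In participatory budgeting, an outcome is in the core if no group can spend its share of the budget in a way that all its members prefer. For additive utilities the core can be empty. Existing relaxations either lose a multiplicative factor bounded away from one, or allow each voter a loss equal to her favourite project in the entire instance, however unrelated it is to her group's proposal. We show that neither concession is needed. For every $\varepsilon>0$, a deterministic polynomial-time algorithm finds an outcome against which no group can give all its members more than $1+\varepsilon$ times their utility plus $O(\varepsilon^{-4})$ times the value of their best unfunded project \emph{in the group's own proposal}. The bound does not depend on the numbers of voters and projects, the costs, or the range of the utilities, and it is preserved by every completion. We also show that this kind of guarantee cannot be combined with committee monotonicity. Already for two voters and unit costs, no committee monotone rule satisfies full justified representation up to one project, or even a small multiplicative approximation of it up to any constant number of projects.
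\end{abstract}

\section{Introduction}
\label{sec:intro}

In participatory budgeting (PB), a community chooses which public projects to fund from one budget. Proportionality asks that a group of residents be able to direct a part of that budget matching its size. With additive utilities, residents report how much each project is worth to them, and these values may lie on very different scales. One resident may care more about a new hospital wing than about everything else combined. If she also belongs to a neighbourhood that proposes many small improvements, her enthusiasm for the hospital should not weaken the neighbourhood's claim.

The \emph{core} is the most demanding of the standard proportionality requirements. It excludes any group that can afford a set of projects which every member prefers to the outcome. \emph{Full justified representation (FJR)} excludes only those groups whose members can all be lifted to one common utility level. \citet{NeohTeh2026} compute, in polynomial time, an outcome satisfying FJR up to one project (FJR1). They emphasize that this project has to be an unfunded project of the group's own proposal. Their guarantee is therefore nearly exact for every proposal made of small projects, whatever else is on the ballot.

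No such statement has been established for the core. \citet{BeckerGregerPeters2026} prove that approval-based committee elections always have a nonempty core, and \citet{Skowron2026Core} extends their method to a core up to one project for additive PB. There, the permitted loss is the voter's largest utility for \emph{any} project. One expensive favourite per voter can then make the guarantee vacuous (Example~\ref{ex:vacuous}). Published guarantees that refer only to the proposal lose a factor that is logarithmic in the range of utilities \citep{PetersPierczynskiSkowron2021} or a large constant \citep{JiangMunagalaWang2020}.

We ask whether the core can be approximated arbitrarily well when the additive loss is charged to the group's own projects. We show that it can, with a number of projects that depends only on the accuracy, and in polynomial time.

\subsection{Our Contributions}

Throughout, utilities are additive and nonnegative, and costs are arbitrary.
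\begin{enumerate}
\item For every $\varepsilon\in(0,1]$, we compute a feasible outcome $W$ such that every group that can afford a set $T$ has a member $i$ with
\[
 u_i(T)\le(1+\varepsilon)\,u_i(W)+K\max_{c\in T\setminus W}u_i(c),
 \qquad K=O(\varepsilon^{-4}).
\]
The algorithm is deterministic and polynomial in the input length and $1/\varepsilon$ (Theorem~\ref{thm:main}). Every completion of $W$ has the same property, so the outcome can be made exhaustive.

\item The same outcome loses no multiplicative factor against proposals that use at most a $1-\varepsilon$ fraction of the group's share. In this version, the $K$ projects are measured by the member's best project in $T$.

\item We prove that FJR1 is incompatible with committee monotonicity, for two voters and unit costs. The incompatibility survives a small multiplicative loss together with any constant number of projects (Theorem~\ref{thm:monotone}). Thus the relaxation that makes the core attainable at each budget does not make even FJR attainable by a ranking.
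\end{enumerate}
Our result stops short of an exact statement: we do not know whether a constant $K$ suffices for $\varepsilon=0$. Some additive term is needed for every $\varepsilon$ (Example~\ref{ex:additive}).

\paragraph{Difference in analysis for own projects vs.\ arbitrary projects.}
Entropy-based rules let each voter hold back money corresponding to one unit of utility, and they require that no project be worth more than that unit. The unit is therefore the voter's favourite project. One could truncate her utilities at a smaller threshold, but the threshold is constrained from both sides. If it is too high, the money held back is significant for proposals of small projects. If it is too low, the rule ignores the value of large projects. We show that both constraints can be met before the main optimization starts. A small part of the budget gives each voter many projects at or above her threshold, which makes the threshold negligible relative to her final utility. At the same time, each remaining project exceeds the thresholds of only a number of voters proportional to its cost. In any affordable proposal, almost all members then see only a bounded number of projects above their thresholds. For these members, truncation loses at most a bounded number of the group's own projects.

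\subsection{Related Work}

\citet{FainMunagalaShah2018} study additive approximations to the core for indivisible public goods, with the error measured by an agent's largest utility for an item. \citet{PetersPierczynskiSkowron2021} introduce FJR and an $\alpha$-core in which one project of the proposal may be added to the outcome. They show that the Method of Equal Shares achieves an $\alpha$ that is logarithmic in the range of utilities. \citet{MunagalaEtAl2022} obtain constant factors with one additional project: $67.37$ in polynomial time for submodular utilities, and $9.27$ for additive utilities. These factors do not tend to one for proposals of small projects. The guarantee of \citet{Skowron2026Core} has no multiplicative loss but uses an arbitrary project, so it is incomparable with ours. Ours is likewise incomparable with FJR1, which is exact on approval utilities but requires a common target level.

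Our algorithm combines two known techniques. The thresholds are built from stable lotteries and iterated covering, as developed by \citet{ChengEtAl2020} and \citet{JiangMunagalaWang2020}. The property we need from them is a version with costs of the $(t,\alpha)$-undominated sets of \citet{NguyenSongLin2025}. We give a short deterministic proof of it. The second step maximizes an entropy of capped payments, keeping a reserve for each voter and charging a penalty for cost. This design and the resulting price argument are due to \citet{BeckerGregerPeters2026} and \citet{Skowron2026Core}. We replace their harmonic entropy with Shannon entropy, which also appears in the convex program of \citet{KroerPeters2025} for divisible projects. What is new here is the use of ordinal thresholds to set the units of the entropy objective, and the guarantee that results.

Committee monotone rules correspond to the proportional rankings of \citet{SkowronEtAl2017}. Whether such a rule can satisfy extended justified representation (EJR) for approval utilities is a well-known question \citep{LacknerSkowron2023}, which we do not settle. \citet{BaharavEtAl2026} show that no sequential rule, in their sense, satisfies exact EJR for additive utilities. Our impossibility concerns FJR, applies to all committee monotone rules, and tolerates additive and multiplicative losses.

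\section{Preliminaries}
\label{sec:prelim}

An instance has voters $N=\{1,\dots,n\}$, a set $C$ of $m\ge1$ projects with nonnegative costs, and a budget $B>0$. Voter $i$ has utilities $u_i(c)\ge0$, extended to sets by addition. All input numbers are rational and written in binary. As in \citet{NeohTeh2026}, we use the normalized costs $\rho_c=n\,\cost(c)/B$ and write $\rho(T)=\sum_{c\in T}\rho_c$. An outcome $W\subseteq C$ is \emph{feasible} if $\rho(W)\le n$, and a group $S$ \emph{can afford} $T$ if $\rho(T)\le|S|$. A \emph{completion} of $W$ is a feasible superset. We write
\[
 \best_i(T)=\max_{c\in T}u_i(c),\qquad \best_i(\varnothing)=0.
\]

\begin{definition}[Core up to own projects]
\label{def:core}
A feasible outcome $W$ is in the \emph{$(\varepsilon,K)$-core} if, whenever a nonempty group $S$ can afford $T$, some $i\in S$ satisfies
\begin{equation}
 u_i(T)\le(1+\varepsilon)u_i(W)+K\,\best_i(T\setminus W).
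 \label{eq:core}
\end{equation}
\end{definition}

The $(0,0)$-core is the core. The definition is unchanged when a voter rescales her utilities, and \eqref{eq:core} involves no project outside $T\cup W$. If each member values every project of $T\setminus W$ at no more than $\sigma u_i(T)$, then some member receives at least $(1-K\sigma)/(1+\varepsilon)$ of her utility for $T$.

\begin{definition}[FJR up to own projects]
\label{def:fjr}
A feasible outcome $W$ satisfies \emph{$(\varepsilon,K)$-FJR} if, whenever a nonempty group $S$ can afford $T$, some $i\in S$ satisfies
\[
 \min_{j\in S}u_j(T)\le(1+\varepsilon)u_i(W)+K\,\best_i(T\setminus W).
\]
\end{definition}

FJR is $(0,0)$-FJR. FJR1 requires some member either to reach $\min_{j\in S}u_j(T)$, or to exceed it strictly after adding one project of $T\setminus W$. Hence FJR1 implies $(0,1)$-FJR. Every outcome in the $(\varepsilon,K)$-core satisfies $(\varepsilon,K)$-FJR.

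Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $\varepsilon\in(0,1]$ be rational, and let $K=65\lceil15/\varepsilon\rceil^4$. A deterministic algorithm, polynomial in the input length and $1/\varepsilon$, computes a feasible outcome such that each of its completions $W$ has the following properties.
\begin{enumerate}[(i)]
\item $W$ is in the $(\varepsilon,K)$-core.
\item If $S$ is nonempty and $\rho(T)\le(1-\varepsilon)|S|$, then some $i\in S$ has $u_i(T)\le u_i(W)+K\,\best_i(T)$.
\end{enumerate}
\end{theorem}

In Sections~\ref{sec:thresholds} and~\ref{sec:algorithm}, we fix
\[
 R=\lceil15/\varepsilon\rceil,\qquad \delta=1/R,\qquad t=R^2,\qquad L=64R^4.
\]
Thus $15\delta\le\varepsilon\le1$ and $K=L+R^4$.

\section{Thresholds from a Small Part of the Budget}
\label{sec:thresholds}

This section uses only the order in which each voter ranks the projects. We first serve three quarters of a given set of voters.

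\begin{lemma}
\label{lem:round}
Let $V\subseteq N$ be nonempty, let $D$ be a set of projects of positive cost, and let $b>0$. In polynomial time, we can find $F\subseteq D$ and $V'\subseteq V$ with $\rho(F)\le4b$ and $|V'|\le|V|/4$ such that
\[
 |\{i\in V\setminus V':u_i(c)>\best_i(F)\}|\le|V|\rho_c/b
 \qquad\text{for every }c\in D.
\]
\end{lemma}

\begin{proof}
The inequality holds automatically when $\rho_c>b$. Let $D_b=\{c\in D:\rho_c\le b\}$. If $D_b$ is empty, take $F=V'=\varnothing$. Otherwise, for $c\in D_b$, let $U_i(c)=\{d\in D_b:u_i(d)\ge u_i(c)\}$.

\emph{A fractional solution.}
Let $X$ be the set of nonnegative vectors $x$ on $D_b$ with $\sum_c\rho_cx_c=b$. Write $x(U)=\sum_{d\in U}x_d$ and $(y)_+=\max\{y,0\}$. We claim that some $x\in X$ satisfies
\begin{equation}
 \sum_{i\in V}\bigl(1-x(U_i(c))\bigr)_+\le\frac{|V|\rho_c}{2b}
 \qquad\text{for every }c\in D_b.
 \label{eq:lp}
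\end{equation}
The left-hand sides are convex and continuous in $x$, and $X$ is compact and convex. By the minimax theorem, it suffices to satisfy the $w$-weighted average of these inequalities for each probability vector $w$ on $D_b$.

Given $w$, take $x=sw$ with $s=b/\sum_c\rho_cw_c$. Fix a voter $i$ and list $D_b$ in order of nonincreasing utility. Let $y_\ell$ be the total weight under $x$ of the first $\ell$ projects, with $y_0=0$. The $\ell$-th project $c$ has $x(U_i(c))\ge y_\ell$, so
\[
 \sum_cx_c\bigl(1-x(U_i(c))\bigr)_+
 \le\sum_\ell(y_\ell-y_{\ell-1})(1-y_\ell)_+
 \le\int_0^1(1-y)\,dy=\frac12.
\]
The weighted average of the left-hand sides of \eqref{eq:lp} is therefore at most $|V|/(2s)$. This equals the weighted average of the right-hand sides, which proves the claim. A linear program finds such an $x$.

\emph{Covering the voters.}
Since $\rho_c\le b$ on $D_b$, we have $x(D_b)\ge1$. Hence each voter $i$ has a most valued project $c_i$ among those $c$ with $x(U_i(c))\ge1/2$. Say that a project \emph{covers} $i$ if it belongs to $U_i(c_i)$. Start with $F=\varnothing$, and let $V'$ denote the voters not covered by any project in $F$. Then
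\[
 \sum_{d\in D_b}x_d\,|\{i\in V':d\text{ covers }i\}|
 \ge\frac{|V'|}{2}=\sum_{d\in D_b}x_d\,\frac{|V'|\rho_d}{2b}.
\]
So, while $V'$ is nonempty, some $d$ covers at least a $\rho_d/(2b)$ fraction of it. Add such projects until $V'=\varnothing$ or $\rho(F)\ge3b$. At that point $\rho(F)\le4b$ and $|V'|\le e^{-3/2}|V|\le|V|/4$.

Finally, let $c\in D_b$, and suppose that a covered voter $i$ has $u_i(c)>\best_i(F)$. Then $u_i(c)>u_i(c_i)$, so $x(U_i(c))<1/2$. This voter contributes more than $1/2$ to the left-hand side of \eqref{eq:lp}. There are thus at most $|V|\rho_c/b$ such voters.
\end{proof}

\begin{lemma}
\label{lem:all}
Let $D$ be a set of projects of positive cost, and let $b>0$. In polynomial time, we can find $F\subseteq D$ with $\rho(F)\le8b$ such that
\[
 |\{i\in N:u_i(c)>\best_i(F)\}|\le2n\rho_c/b
 \qquad\text{for every }c\in D.
\]
\end{lemma}

\begin{proof}
Set $V_0=N$. While $V_j$ is nonempty, apply Lemma~\ref{lem:round} to $V_j$, $D$, and $b/2^j$, and let $V_{j+1}$ be the returned set of voters. Since $|V_j|\le n/4^j$, there are $O(\log(n+1))$ rounds. Let $F$ be the union of the returned project sets, so $\rho(F)\le\sum_j4b/2^j\le8b$. The sets $V_j\setminus V_{j+1}$ partition $N$. For each $c$, at most $|V_j|2^j\rho_c/b\le n2^{-j}\rho_c/b$ voters in the $j$-th part have $u_i(c)>\best_i(F)$. Summing over $j$ completes the proof.
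\end{proof}

Repeating this construction and taking a median gives the thresholds.

\begin{lemma}[Thresholds]
\label{lem:thresholds}
In time polynomial in the input length and $R$, we can find $G\subseteq C$ with $\rho(G)\le2\delta n$ and numbers $\tau_i\ge0$ such that
\begin{enumerate}[(a)]
\item if $\tau_i>0$, then $G$ contains $t$ distinct projects $g$ with $u_i(g)\ge\tau_i$;
\item every $c\notin G$ satisfies $|\{i\in N:u_i(c)>\tau_i\}|\le\delta L\rho_c$;
\item every $c\notin G$ satisfies $\rho_c>\delta n/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_0=\{c:\rho_c\le\delta n/m\}$, so $\rho(F_0)\le\delta n$. Put $b=\delta n/(16t)$. For $j=1,\dots,2t$, obtain $F_j$ by applying Lemma~\ref{lem:all} to $C\setminus(F_0\cup\dots\cup F_{j-1})$. Let $G=F_0\cup\dots\cup F_{2t}$. Then $\rho(G)\le\delta n+16tb=2\delta n$, and (c) holds.

Let $\tau_i$ be the $t$-th largest of the numbers $\best_i(F_1),\dots,\best_i(F_{2t})$, counted with multiplicity. The sets $F_j$ are disjoint, which gives (a). If $u_i(c)>\tau_i$, then $u_i(c)>\best_i(F_j)$ for at least $t+1$ indices $j$. A project $c\notin G$ was available in all $2t$ applications of Lemma~\ref{lem:all}. The number of voters with $u_i(c)>\tau_i$ is therefore at most
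\[
 \frac{2t}{t+1}\cdot\frac{2n\rho_c}{b}\le\frac{64t\rho_c}{\delta}=64R^3\rho_c=\delta L\rho_c. \qedhere
\]
\end{proof}

\section{Efficient Computation of the Guarantee}
\label{sec:algorithm}

Fix $G$ and the thresholds from Lemma~\ref{lem:thresholds}, and let $D=C\setminus G$. For $c\in D$, define the inflated cost and the truncated utilities
\[
 q_c=(1+5\delta)\rho_c,\qquad
 v_i(c)=\begin{cases}\min\{1,u_i(c)/\tau_i\},&\tau_i>0,\\0,&\tau_i=0.\end{cases}
\]
Both are extended to sets by addition.

A \emph{payment system} for $H\subseteq D$ consists of payments $p_{ic}\ge0$ for $c\in H$ and reserves $r_i\ge0$. We require that $p_{ic}=0$ when $v_i(c)=0$, that $r_i+\sum_{c\in H}p_{ic}=1$ for each voter, and that $P_c:=\sum_ip_{ic}\le q_c$ for each $c\in H$. Define
\begin{equation}
 E(H)=\max\sum_{i\in N}\Bigl(r_i\ln\frac{R}{r_i}+\sum_{c\in H}p_{ic}\ln\frac{v_i(c)}{p_{ic}}\Bigr),
 \qquad \Phi(H)=E(H)-q(H).
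 \label{eq:score}
\end{equation}
The maximum is over payment systems, and a term with $r_i=0$ or $p_{ic}=0$ equals zero. The objective is continuous and concave on a nonempty polytope, so the maximum exists. Let $\eta=\delta^2n/(4m)$, and let $\widehat\Phi(H)$ be a deterministically computed value within $\eta$ of $\Phi(H)$.

\begin{algorithm}[ht]
\caption{Entropy search with ordinal thresholds}
\label{alg:main}
\begin{algorithmic}[1]
\State Compute $G$ and $(\tau_i)_{i\in N}$ by Lemma~\ref{lem:thresholds}; set $H\gets\varnothing$
\While{some $H'\subseteq D$ differing from $H$ in one project has $\widehat\Phi(H')>\widehat\Phi(H)+2\eta$}
 \State $H\gets H'$
\EndWhile
\State \Return $G\cup H$
\end{algorithmic}
\end{algorithm}

Appendix~\ref{app:runtime} bounds the running time. From now on, $H$ denotes the final set. Adding or removing a project $c\in D$ increases $\Phi(H)$ by at most $4\eta$, and $4\eta\le\delta q_c$ by Lemma~\ref{lem:thresholds}(c). The next lemma turns this property into prices.

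\begin{lemma}[Prices]
\label{lem:prices}
Take a payment system attaining $E(H)$, and let $\pi_i=r_i/R$. Then
\begin{enumerate}[(a)]
\item $p_{ic}\le\pi_iv_i(c)$ for every $i$ and $c\in H$, and $\pi_i\ge1/(R+v_i(H))$;
\item $\sum_i\pi_iv_i(c)\le e^{2\delta}q_c$ for every $c\in D\setminus H$;
\item $\rho(H)\le(1-2\delta)n$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Optimal payments.}
Moving money from a positive payment to the reserve always preserves the constraints. If $r_i=0$, a small such transfer increases the objective, because $r\ln(R/r)$ has infinite slope at zero. Hence $r_i>0$. For $p_{ic}>0$, the derivative of this transfer is $\ln\bigl(p_{ic}/(\pi_iv_i(c))\bigr)$, so optimality gives $p_{ic}\le\pi_iv_i(c)$. Consequently, $1=r_i+\sum_cp_{ic}\le\pi_i(R+v_i(H))$, which proves (a). When $P_c<q_c$, a small transfer in the opposite direction is also allowed for each voter with $v_i(c)>0$. It would increase the objective if $p_{ic}<\pi_iv_i(c)$. Therefore
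\begin{equation}
 P_c<q_c\quad\Longrightarrow\quad p_{ic}=\pi_iv_i(c)\ \text{ for every }i.
 \label{eq:underfunded}
\end{equation}

\emph{Adding a project.}
Let $c\in D\setminus H$. We may assume that $\theta:=q_c/\sum_i\pi_iv_i(c)$ is defined and less than one, since otherwise (b) is immediate. Let each voter pay $a_i=\theta\pi_iv_i(c)$ for $c$ from her reserve. Since $a_i\le\delta r_i$ and $\sum_ia_i=q_c$, this is a payment system for $H\cup\{c\}$. The term of voter $i$ in \eqref{eq:score} increases by
\[
 a_i\ln\frac1\theta+(r_i-a_i)\ln\frac{r_i}{r_i-a_i}
 \ge a_i\ln\frac1\theta+(r_i-a_i)\frac{a_i}{r_i}
 \ge a_i\Bigl(\ln\frac1\theta+1-\delta\Bigr).
\]
Summing gives $\Phi(H\cup\{c\})-\Phi(H)\ge q_c(\ln(1/\theta)-\delta)$. The left-hand side is at most $\delta q_c$, so $1/\theta\le e^{2\delta}$. This proves (b).

\emph{Removing a project.}
Let $c\in H$ with $P_c<q_c$, and return all payments for $c$ to the reserves. By \eqref{eq:underfunded}, the term of voter $i$ decreases by
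\[
 (r_i+p_{ic})\ln\Bigl(1+\frac{p_{ic}}{r_i}\Bigr)
 \le p_{ic}\Bigl(1+\frac{p_{ic}}{r_i}\Bigr)\le(1+\delta)p_{ic}.
\]
Thus $\delta q_c\ge\Phi(H\setminus\{c\})-\Phi(H)\ge q_c-(1+\delta)P_c$, that is, $(1-\delta)q_c\le(1+\delta)P_c$. The last inequality also holds when $P_c=q_c$. Since all payments total at most $n$,
\[
 \rho(H)\le\frac{(1+\delta)n}{(1-\delta)(1+5\delta)}\le(1-2\delta)n.
\]
The final step uses $(1-\delta)(1-2\delta)(1+5\delta)=1+2\delta-13\delta^2+10\delta^3\ge1+\delta$, which holds for $\delta\le1/15$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W=G\cup H$. It is feasible by Lemmas~\ref{lem:thresholds} and~\ref{lem:prices}(c). We first prove (i) and (ii) for $W$ itself. Suppose that a nonempty group $S$ and a set $T$ violate one of them. In both cases $\rho(T)\le|S|$, and every $i\in S$ satisfies
\begin{equation}
 u_i(T)>u_i(W)+K\,\best_i(T\setminus W).
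 \label{eq:gain}
\end{equation}

\emph{Most members lose little from truncation.}
Let $S'$ consist of the members $i$ for whom at most $L$ projects $c\in T\setminus W$ have $u_i(c)>\tau_i$. By Lemma~\ref{lem:thresholds}(b), there are at most $\delta L\rho(T)$ pairs $(i,c)$ with $c\in T\setminus W$ and $u_i(c)>\tau_i$. Hence
\begin{equation}
 |S'|\ge|S|-\delta\rho(T)\ge(1-\delta)|S|.
 \label{eq:most}
\end{equation}
Fix $i\in S'$. If $\tau_i=0$, then $u_i(T\setminus W)\le L\,\best_i(T\setminus W)$, contradicting \eqref{eq:gain}. So $\tau_i>0$. Truncation affects at most $L$ projects in $T\setminus W$, and it never increases a utility. Therefore
\[
 \tau_iv_i(T\setminus W)\ge u_i(T\setminus W)-L\,\best_i(T\setminus W),
 \qquad
 \tau_iv_i(H\setminus T)\le u_i(W\setminus T)-u_i(G\setminus T).
\]
Writing $\Delta_i=v_i(T\setminus W)-v_i(H\setminus T)$, we obtain
\begin{equation}
 \tau_i\Delta_i\ge u_i(T)-u_i(W)-L\,\best_i(T\setminus W)+u_i(G\setminus T).
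 \label{eq:delta}
\end{equation}

\emph{The price of the proposal.}
Define $\ell_i=\sum_{c\in T\cap H}p_{ic}+\pi_iv_i(T\setminus W)$. The budget equation of voter $i$ and Lemma~\ref{lem:prices}(a) give
\begin{equation}
 \ell_i=1-\pi_iR-\sum_{c\in H\setminus T}p_{ic}+\pi_iv_i(T\setminus W)
 \ge1+\pi_i(\Delta_i-R).
 \label{eq:lower}
\end{equation}
On the other hand, the payment caps and Lemma~\ref{lem:prices}(b) give
\begin{equation}
 \sum_{i\in S'}\ell_i\le q(T\cap H)+e^{2\delta}q(T\setminus W)
 \le e^{2\delta}(1+5\delta)\rho(T)\le e^{7\delta}\rho(T).
 \label{eq:upper}
\end{equation}

\emph{A violation of (i).}
For $i\in S'$, inequality \eqref{eq:delta} and $K\ge L$ give $\tau_i\Delta_i>\varepsilon u_i(W)$. By Lemma~\ref{lem:thresholds}(a), $u_i(W)=u_i(H)+u_i(G)\ge\tau_i(v_i(H)+t)$. Since $\varepsilon t\ge15R\ge(1+\varepsilon)R$, it follows that
\[
 \Delta_i-R>\varepsilon(v_i(H)+R).
\]
Now \eqref{eq:lower} and Lemma~\ref{lem:prices}(a) yield $\ell_i>1+\varepsilon\ge1+15\delta$. With \eqref{eq:most} and \eqref{eq:upper}, we get $(1+15\delta)(1-\delta)\le e^{7\delta}$. This is impossible for $0<\delta\le1/15$: the left-hand side is at least $1+13\delta$, while $e^{7\delta}\le1+7\delta+49\delta^2<1+11\delta$.

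\emph{A violation of (ii).}
For $i\in S'$, inequality \eqref{eq:delta} and $K=L+R^4$ give
\[
 \tau_i\Delta_i>R^4\,\best_i(T)+u_i(G\setminus T).
\]
If $\best_i(T)\ge\tau_i$, the first term is at least $R\tau_i$. Otherwise $T$ contains none of the $t$ projects in Lemma~\ref{lem:thresholds}(a), and the second term is at least $t\tau_i\ge R\tau_i$. In either case $\Delta_i>R$, so $\ell_i>1$. With \eqref{eq:most} and \eqref{eq:upper}, we get
\[
 1-\delta\le e^{7\delta}(1-\varepsilon)\le e^{-8\delta}\le\frac1{1+8\delta},
\]
which is again impossible for $0<\delta\le1/15$.

\emph{Completions.}
Let $W'$ be a completion of $W$. Given $S$ and $T$, apply the property just proved for $W$ to $S$ and $T'=T\setminus(W'\setminus W)$. This set costs no more than $T$, and $T'\setminus W=T\setminus W'$. Every voter also satisfies $u_i(T)-u_i(T')\le u_i(W')-u_i(W)$. Adding this inequality to the one obtained for $T'$ gives the required inequality for $T$ and $W'$.
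\end{proof}

Taking $\varepsilon=1$ shows that some member of every group satisfies $u_i(T)\le u_i(W)$ or $u_i(T)\le K\,u_i(W\cup\{c\})$ for a project $c\in T\setminus W$. In particular, the outcome lies in the $\alpha$-core of \citet{PetersPierczynskiSkowron2021} for an absolute constant $\alpha$.

\section{Incompatibility with Committee Monotonicity for Unit Costs}
\label{sec:monotone}

Now suppose that all projects cost one and the budget is an integer $k$. A rule is \emph{committee monotone} if increasing $k$ never removes a selected project. Theorem~\ref{thm:main} treats each budget separately. We show that this is unavoidable, even for the weaker requirement in Definition~\ref{def:fjr}.

\begin{theorem}
\label{thm:monotone}
For every integer $K\ge0$, there are a unit-cost instance with two voters and utilities in $\{0,\dots,70\}$, and budgets $k<k'$, with the following property. If $W$ and $W'$ satisfy $(1/2000,K)$-FJR at budgets $k$ and $k'$, respectively, then $W\not\subseteq W'$. In particular, no committee monotone rule satisfies FJR1 for additive utilities.
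\end{theorem}

At the smaller budget, each voter needs all of her share for private projects. At the larger budget, the second voter has run out of good private projects, and both voters gain by replacing some private projects of the first voter with shared ones. A monotone rule cannot make this replacement.

\begin{proof}
Let $r=10^4(K+1)$, $k=12r$, and $k'=14r$. There are five types of projects:
\[
\begin{array}{c|ccccc}
 \text{type}&a&b&c&d&e\\\hline
 \text{copies}&3r&14r&6r&14r&14r\\
 u_1&70&10&0&0&9\\
 u_2&0&0&40&10&3
\end{array}
\]
Put $\alpha=1+1/2000$, and suppose that $W\subseteq W'$ both satisfy the axiom.

At budget $k$, a single voter can afford $6r$ projects. Voter one obtains $240r$ from $3r$ copies each of $a$ and $b$. Voter two obtains $240r$ from all copies of $c$. Hence $\alpha u_i(W)\ge240r-70K$ for both voters.

At budget $k'$, the voters can extend these proposals by $r$ copies of $b$ and of $d$, respectively. Hence $\alpha u_i(W')\ge250r-70K$ for both voters. Together they can afford all copies of $a$ and $c$ and $5r$ copies of $e$, which gives each of them $255r$. So at least one voter has $\alpha u_i(W')\ge255r-70K$. For
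\[
 Z=80u_1(W)+20u_2(W)+7u_1(W')+9u_2(W'),
\]
these inequalities imply
\begin{equation}
 \alpha Z\ge(100\cdot240+16\cdot250+7\cdot5)r-116\cdot70K=28035r-8120K.
 \label{eq:demand}
\end{equation}

Let $p$ be the number of copies of $b$ in $W$. Under $4u_1+u_2$, the five types have values $280,40,40,10,39$. Therefore
\[
 4u_1(W)+u_2(W)\le39\cdot12r+241\cdot3r+6r+p=1197r+p.
\]
Under $7u_1+9u_2$, they have values $490,70,360,90,90$. Since $W'$ contains at least $p$ copies of $b$,
\[
 7u_1(W')+9u_2(W')\le90\cdot14r+400\cdot3r+270\cdot6r-20p=4080r-20p.
\]
Adding twenty times the first bound to the second gives $Z\le28020r$, so $\alpha Z\le28034.01r$. This contradicts \eqref{eq:demand}, because $0.99r>8120K$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

With additive utilities, the core can be approached as closely as desired, in polynomial time, while each group concedes only a bounded number of its own projects. The algorithm separates two tasks. Ordinal stability, obtained with a small part of the budget, determines the scale at which each voter's utilities are measured. Prices then allocate the rest. Theorem~\ref{thm:monotone} shows that, for small $\varepsilon$, the resulting outcomes cannot in general be nested across budgets.

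The main question we leave open is whether the $(0,K)$-core is nonempty for some absolute constant $K$. Our method cannot reach it. The projects in $G$ are not bought at the final prices, and a voter whose best alternative consists of very small private projects has no money to spare for them. We also have no lower bound on $K$ that grows with $1/\varepsilon$. Finally, the instance in Theorem~\ref{thm:monotone} relies on unequal utilities, so it does not decide whether FJR or EJR is compatible with committee monotonicity on approval ballots.

\appendix

\section{Polynomial-Time Implementation}
\label{app:runtime}

\paragraph{Thresholds.}
Lemma~\ref{lem:thresholds} solves $O(R^2\log(n+1))$ linear programs. After introducing a variable for each positive part in \eqref{eq:lp}, each program has $O(nm)$ variables and constraints. Every threshold is zero or an input utility, so the truncated utilities have polynomial bit length.

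\paragraph{Evaluating the score.}
Eliminate the reserves and the payments that are fixed at zero. If no variable remains, then $E(H)=n\ln R$. Otherwise \eqref{eq:score} maximizes a concave function over a full-dimensional rational polytope in the unit cube. The function is a sum of terms $y\ln a-y\ln y$, where $y\in[0,1]$ and $a>0$ has polynomial bit length. It can be evaluated to any prescribed precision in polynomial time, and the optimum has a polynomially bounded absolute value. The ellipsoid method therefore computes $E(H)$ within $\eta$ in deterministic polynomial time \citep{GLS1988}. The exact optimal payments are used only in the analysis.

\paragraph{Number of moves.}
By Jensen's inequality, each voter contributes at most $\ln(R+v_i(H))\le\ln(R+m)$ to $E(H)$. Also, $\Phi(\varnothing)=n\ln R$. Thus $\widehat\Phi$ can rise by at most $n\ln(1+m/R)+2\eta$ in total, and each move raises it by more than $2\eta$. There are $O(R^2m\log(m+1))$ moves, each requiring at most $m$ evaluations.

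\section{Examples Clarifying the Guarantees}
\label{app:examples}

\begin{example}[An arbitrary project can make the guarantee vacuous]
\label{ex:vacuous}
Let $n=2$ and $B=2r$. Each voter values $r$ private unit-cost projects at one each. She also has a private favourite of cost $B$ and utility $r+1$. All other utilities are zero. An affordable proposal either contains no favourite and gives each member at most $r$, or consists of one favourite, requires both voters, and gives one of them nothing. In both cases some member obtains less than her largest utility for a project. Hence the empty outcome is in the core up to one arbitrary project. In contrast, every outcome in the $(\varepsilon,K)$-core gives each voter at least $(r-K)/(1+\varepsilon)$.
\end{example}

\begin{example}[The additive term is needed]
\label{ex:additive}
This is the standard construction from two Condorcet cycles; see \citet{FainMunagalaShah2018}. There are two disjoint blocks, each with three voters and three unit-cost projects, and the budget is three. Within a block, the voters' utilities are the three cyclic shifts of $(A^2,A,1)$, where $A>1+\varepsilon$. Utilities across blocks are zero. Every feasible outcome contains at most one project from some block. Two voters of that block can afford a single project worth at least $A$ times their current utility, and worth a positive amount. Thus the $(\varepsilon,0)$-core is empty.
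\end{example}

\end{document}
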